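\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\detn}[1]{\det\left(#1\right)_{0\le i,j\le n-1}}

\begin{document}

\title[Trees counted by leaves and the paths of Gessel and Xin]
{Trees Counted by Leaves and the Lattice Paths of Gessel and Xin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gessel and Xin showed that two families of lattice paths, whose steps
change from one region of the plane to the next, are equinumerous with
$(r+1)$-ary trees. Their proof slides the ends of a path along the
diagonal. We give a short proof with no sliding: one family is counted by
the difference quotient of the generating function for trees by leaves,
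and the other is reduced to it by the binomial theorem. In combinatorial
terms, a path is a tree that has been cut from its root to a prescribed
leaf. The associated Hankel determinant identities follow. We also evaluate
Somos's Hankel determinants for ternary trees by reducing them to a
Vandermonde determinant.
\end{abstract}

\maketitle

\noindent{\small\emph{Mathematics Subject Classifications}: Primary 05A15,
Secondary 05A19, 15A15}

\section{Introduction}

Fix a positive integer $r$, and write
$g_n=\frac1{rn+1}\binom{(r+1)n}{n}$ for the number of $(r+1)$-ary trees
with $n$ internal vertices. Such a tree is either a single leaf or a root
with an ordered list of $r+1$ subtrees, so $g(x)=\sum_n g_nx^n$ satisfies
$g=1+xg^{r+1}$. (We put $g_n=0$ unless $n$ is a nonnegative integer.) For
small $r$ these sequences begin
\[
\begin{array}{r|rrrrrr}
n&0&1&2&3&4&5\\ \hline
r=1&1&1&2&5&14&42\\
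r=2&1&1&3&12&55&273\\
r=3&1&1&4&22&140&969
\end{array}
\]

In their study of the Hankel determinants of these numbers, Gessel and Xin
\cite{GX} found two interpretations of $g_n$ by lattice paths. They are
built from three kinds of pieces: \emph{$V$-paths}, with steps $(1,0)$ and
$(0,r)$; \emph{$H$-paths}, with steps $(r,0)$ and $(0,1)$; and
\emph{$T^{(r)}$-paths}, with steps $(r-k,k)$ for $0\le k\le r$. By a
$T^{(0)}$-path we mean an empty path. A path is \emph{subdiagonal} if it
stays in the half-plane $y\le x$.

\begin{dfn}
A \emph{$KT$-path} is a subdiagonal path that moves as a $V$-path to the
left of $x=0$, as a $T^{(r)}$-path in the fourth quadrant, and as an
$H$-path above $y=0$. A \emph{$K$-path} is a subdiagonal path that moves as
a $V$-path to the left of $y=-rx$, as a $T^{(r-1)}$-path between $y=-rx$
and $x=-ry$, and as an $H$-path above $x=-ry$. Consecutive pieces meet on
the dividing lines, and any piece may be empty.
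\end{dfn}

Our subject is the theorem that Gessel and Xin present as their main
results \cite[Theorem 8.4]{GX}. Its case $r=2$ contains their Theorems 6.3
and 7.6. (We follow the numbering of the May 2005 arXiv version.)

\begin{thm}\label{t-main}
Let $m$, $n$, and $s$ be integers. There are exactly $g_{m+n}$ paths of
each of the following kinds:
\begin{enumerate}
\item[(a)] $KT$-paths from $(s-rm,s-rm)$ to $(s+rn,s+rn)$;
\item[(b)] $K$-paths from $(-rm,-rm)$ to $(rn,rn)$.
\end{enumerate}
\end{thm}

The difficult part of the proof in \cite{GX} is the ``slow sliding lemma''
(Lemma 8.8), which shows that the number in (a) is the same for $s$ and
$s-1$. It is proved there in two ways, by composing four rearrangements of
steps with cuts along auxiliary lines, and by a constant term calculation
with partial fractions. Induction then moves the path into a single
region, where its count is classical.

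We obtain (a) for all $m$, $n$, and $s$ at once. When trees are counted by
leaves, their generating function satisfies $u=x+u^{r+1}$, and (a) comes
from subtracting two copies of this equation. Difference quotients and
series reversion were already used to transform Hankel determinants in
\cite[Sections 4 and 9]{GX}, where trees are counted by internal vertices,
and Barry \cite[Section 2]{Barry} stated that transformation for the
reversion of a general series. What we add is the observation that the
difference quotient of $u$ counts the $KT$-paths themselves. Our passage
from (a) to (b) is the step-splitting idea of \cite[Lemmas 8.5 and 8.7,
Remark 8.6]{GX}, condensed into one polynomial identity.

In Sections 2 and 3 we prove parts (a) and (b). In Section 4 we read the
same proof as a bijection, and in Section 5 we deduce the determinant
identities for which the paths were introduced.

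Section 6 is independent of Theorem \ref{t-main}. It concerns the product
formulas for $r=2$ from which \cite{GX} starts. These were obtained by Tamm
\cite{Tamm} from Gauss's continued fraction, and one of them also by
E\u gecio\u glu, Redmond, and Ryavec \cite{ERR}. We derive them from
Vandermonde's determinant. The further evaluations in
\cite[Sections 3 and 5]{GX} are separate results, which we do not revisit.

\section{Trees Counted by Leaves and $KT$-paths}

A tree with $n$ internal vertices has $rn+1$ leaves. The generating
function for trees by leaves is therefore
\begin{equation}\label{e-u}
u(x)=xg(x^r)=\sum_{n\ge0}g_nx^{rn+1},
\qquad\text{and}\qquad u=x+u^{r+1}.
\end{equation}
A \emph{forest} is a sequence of trees. Let $c(p,a)=[x^p]\,u(x)^a$, the
number of forests with $a$ trees and $p$ leaves. The next lemma is the
usual \L ukasiewicz code for forests (see \cite[Section 5.3]{Stanley}); we
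include its proof.

\begin{lem}\label{l-forest}
For $p,a\ge0$, there are $c(p,a)$ subdiagonal $V$-paths from $(-p,-p)$ to
$(0,-a)$ that meet the line $x=0$ only at their last point.
\end{lem}

\begin{proof}
If $p=0$ or $a=0$, both numbers are $1$ for $p=a=0$ and $0$ otherwise. If
$p,a>0$, the last step is horizontal. Remove it, leaving an arbitrary
subdiagonal $V$-path from $(-p,-p)$ to $(-1,-a)$. Start with a forest
consisting of one leaf and follow this path. At a horizontal step append a
new leaf to the forest, and at a vertical step join the last $r+1$ trees
under a new root. At the point $(x,y)$ there are $x-y+1$ trees, so joining
is possible exactly when the step is subdiagonal. We finish with $a$ trees
and $p$ leaves. Every such forest arises exactly once, since the steps can
be undone in a unique way: the latest step was horizontal if the last tree
is a leaf, and vertical if it is not.
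\end{proof}

The case $a=1$, $p=rN+1$ shows, after a translation, that there are $g_N$
subdiagonal $V$-paths from $(t,t)$ to $(t+rN,t+rN)$. Reflecting in $y=-x$
and reversing direction exchanges subdiagonal $V$-paths and $H$-paths, so
this count and the lemma have mirror images for $H$-paths.

Let $T^{(r)}(a,b)$ count the $T^{(r)}$-paths with total displacement
$(a,b)$, and put $h_r(x,y)=x^r+x^{r-1}y+\dots+y^r$. Then
$T^{(r)}(a,b)=T^{(r)}(b,a)$ and
\[
\sum_{a,b\ge0}T^{(r)}(a,b)\,x^ay^b=\frac1{1-h_r(x,y)}.
\]

\begin{lem}\label{l-key}
For $p,q\ge0$,
\begin{equation}\label{e-key}
g_{(p+q)/r}=\sum_{a,b\ge0}c(p,a)\,T^{(r)}(a,b)\,c(q,b).
\end{equation}
\end{lem}

\begin{proof}
Write $u=u(x)$ and $v=u(y)$. By \eqref{e-u},
\[
x-y=(u-v)-(u^{r+1}-v^{r+1})=(u-v)\bigl(1-h_r(u,v)\bigr),
\]
so
\[
\frac{u(x)-u(y)}{x-y}=\frac1{1-h_r(u,v)}
=\sum_{a,b\ge0}T^{(r)}(a,b)\,u(x)^a\,u(y)^b.
\]
Now compare coefficients of $x^py^q$. On the left the coefficient is
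$[x^{p+q+1}]\,u(x)=g_{(p+q)/r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(a)]
Put $p=rm-s$ and $q=rn+s$, so that the paths go from $(-p,-p)$ to $(q,q)$.
If $m+n<0$ there are none, so let $m+n\ge0$. If $q<0$ they are just the
subdiagonal $V$-paths, and if $p<0$ they are just the subdiagonal
$H$-paths. In either case we have seen that there are $g_{m+n}$ of them.

If $p,q\ge0$, cut the path at its first point $(0,-a)$ on the line $x=0$
and at its last point $(b,0)$ on the line $y=0$. By Lemma \ref{l-forest}
and its mirror image, the outer pieces can be chosen in $c(p,a)$ and
$c(q,b)$ ways. The middle piece is any $T^{(r)}$-path from $(0,-a)$ to
$(b,0)$, because every such path lies in the fourth quadrant and so is
subdiagonal. The total is the right side of \eqref{e-key}, which equals
$g_{m+n}$.
\end{proof}

\section{$K$-paths and the Binomial Theorem}

\begin{lem}\label{l-binom}
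For $i,j\ge0$, the number of $K$-paths from $(0,-ri)$ to $(rj,0)$ is
\begin{equation}\label{e-binom}
\sum_{k,l}\binom ik\binom jl\,T^{(r-1)}(rl-k,\,rk-l)=T^{(r)}(rj,ri).
\end{equation}
\end{lem}

\begin{proof}
Each step of a $V$-path increases $y+rx$ by $r$, so the $V$-piece has $i$
steps. If $k$ of them are horizontal, it ends at $(k,-rk)$. In the same way
the $H$-piece has $j$ steps, and if $l$ of them are vertical, it starts at
$(rl,-l)$. Any $T^{(r-1)}$-path joining these two points stays between the
dividing lines, since $y+rx$ and $x+ry$ never decrease. The whole path lies
in the fourth quadrant, so it is subdiagonal. Thus the left side of
\eqref{e-binom} counts the $K$-paths.

Since $h_r=y^r+xh_{r-1}=x^r+yh_{r-1}$, we have
\begin{equation}\label{e-split}
\begin{aligned}
h_r^{\,i+j}&=(y^r+xh_{r-1})^i\,(x^r+yh_{r-1})^j\\
&=\sum_{k,l}\binom ik\binom jl\,x^{k+r(j-l)}\,y^{l+r(i-k)}\,h_{r-1}^{\,k+l}.
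\end{aligned}
\end{equation}
The coefficient of $x^{rj}y^{ri}$ gives \eqref{e-binom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(b)]
If $m<0$ or $n<0$, the paths are the same as those in (a) with $s=0$.
Otherwise cut both kinds of paths at the axes, as in the proof of (a). The
cuts fall at points of the form $(0,-ri)$ and $(rj,0)$, and the possible
outer pieces are the same for both kinds. By Lemma \ref{l-binom} the number
of middle pieces is also the same. So (b) follows from (a).
\end{proof}

\section{The Bijective Proof}

The proof of Theorem \ref{t-main} is now complete. It translates directly
into a bijection, by the familiar device of decomposing a tree along the
path from its root to a marked vertex, as in Joyal \cite{Joyal}. We take
$p=rm-s\ge0$ and $q=rn+s\ge0$, since in the other cases the code of Lemma
\ref{l-forest} is already a bijection.

\begin{proof}[Bijection from trees to $KT$-paths]
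A tree with $m+n$ internal vertices has $p+q+1$ leaves. Walk from the root
to the $(p+1)$st leaf from the left. At each internal vertex on the way,
record the step $(r-k,k)$ if $k$ of its subtrees hang to the left of the
walk and $r-k$ hang to the right. Suppose that in all $a$ subtrees hang to
the left and $b$ to the right. The recorded steps form a $T^{(r)}$-path
from $(0,-a)$ to $(b,0)$. The subtrees on the left form a forest with $p$
leaves, and those on the right a forest with $q$ leaves. Lemma
\ref{l-forest} and its mirror image turn these forests into the outer
pieces of a $KT$-path.

Conversely, the middle piece of a $KT$-path describes a walk with $a$
vacant places on its left and $b$ on its right, and the outer pieces
supply, in order, the trees that fill them.
\end{proof}

\begin{exa}
Let $r=2$, $m=n=1$, and $s=0$. There are three trees, according as the
second internal vertex is the left, middle, or right child of the root.
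Walking to the third leaf gives, respectively, the three paths
\[
(2,0)\,(0,2),\qquad (1,1)\,(1,1),\qquad (0,2)\,(2,0)
\]
from $(0,-2)$ to $(2,0)$. In each case both forests consist of two leaves.
\end{exa}

To reach $K$-paths, take $s=0$ and read \eqref{e-split} as follows; this is
the map of \cite[Lemma 8.7]{GX}. The middle piece has $i+j$ steps. Write
each of the first $i$ steps, unless it is $(0,r)$, as $(1,0)$ plus a
remainder. Write each of the last $j$ steps, unless it is $(r,0)$, as
$(0,1)$ plus a remainder. Then move all the remainders, in order, to the
position just after the $i$th step. (For $r=1$ they are zero and are
discarded.) To invert the map, return the remainders in order to the
horizontal steps before them and the vertical steps after them.

\begin{rem}
This explains why the ends of a $KT$-path can be slid: changing $s$ keeps
the tree and changes only the leaf to which we walk. We do not claim that
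these maps preserve nonintersection of families of paths, a further
property asked for in \cite[Section 6]{GX}.
\end{rem}

\section{Determinant Identities}

\begin{thm}\label{t-det}
We have
\begin{equation}\label{e-det0}
\begin{aligned}
\detn{g_{i+j}}&=\detn{T^{(r)}(ri,rj)}\\
&=\detn{T^{(r-1)}(rj-i,\,ri-j)},
\end{aligned}
\end{equation}
and for $0<s<r$,
\begin{equation}\label{e-det1}
\detn{g_{i+j+1}}=\detn{T^{(r)}(ri+r-s,\,rj+s)}.
\end{equation}
\end{thm}

\begin{proof}
Since $u^a=x^ag(x^r)^a$, we have $c(p,p)=1$, and $c(p,a)=0$ unless $p-a$ is
a nonnegative multiple of $r$. So if $p$ and $q$ each run through the first
$n$ nonnegative members of a residue class modulo $r$, then \eqref{e-key}
is a product of three $n\times n$ matrices, of which the outer two are
triangular with unit diagonal. The choice $(p,q)=(ri,rj)$ gives the first
equality in \eqref{e-det0}, and $(p,q)=(ri+r-s,rj+s)$ gives \eqref{e-det1}.
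The second equality in \eqref{e-det0} follows in the same way from
\eqref{e-binom}.
\end{proof}

\begin{rem}
Equation \eqref{e-det0} is \cite[Theorem 9.5]{GX}. The last display of
\cite[Section 8]{GX} also lists the matrices with entries
$T^{(r)}(ri-s,rj+s)$. For $s>0$ their row $i=0$ vanishes, so the indices
there need to be shifted as in \eqref{e-det1}.
\end{rem}

From now on let $r=2$, and write
\[
U_n=\detn{g_{i+j}},\qquad V_n=\detn{g_{i+j+1}}
\]
for Somos's determinants, with $U_0=V_0=1$. We recover the identities
\begin{equation}\label{e-UV}
U_n=\detn{\tbinom{i+j}{2i-j}},\qquad V_n=\detn{\tbinom{i+j+1}{2i-j}}
\end{equation}
of \cite[Section 4]{GX}. The first is \eqref{e-det0}. For the second, let
$B_{k,l}=\binom{k+l+1}{2k-l}$. Multiplying \eqref{e-split} by
$h_2=y(x+y)+x^2$ and taking the coefficient of $x^{2j+1}y^{2i+1}$ gives
\[
T^{(2)}(2j+1,2i+1)=\sum_{k,l}\binom ik\binom jl\,(B_{k,l}+B_{k,l-1}).
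\]
By \eqref{e-det1}, $V_n$ is the determinant with entries
$B_{k,l}+B_{k,l-1}$. As $B_{k,-1}=0$, column operations remove the second
term.

\section{Somos's Determinants and Vandermonde's Determinant}

The determinants in \eqref{e-UV} are special cases of one evaluated by
Mills, Robbins, and Rumsey \cite{MRR}. We evaluate them from the equation
$u=x+u^3$, using cosines whose frequencies are prime to $6$. Trigonometric
determinants that omit the frequencies divisible by $3$ are known from the
work of Stroganov \cite{Stroganov} and Razumov and Stroganov \cite{RS} on
alternating sign matrices; see also Okada \cite{Okada}.

\begin{thm}[Tamm]\label{t-somos}
For $n\ge0$,
\[
U_n=\prod_{i=0}^{n-1}\frac{(3i+1)\,(6i)!\,(2i)!}{(4i+1)!\,(4i)!},
\qquad
V_n=\prod_{i=1}^{n}\frac{(6i-2)!\,(2i)!}{(4i)!\,(4i-2)!}
=\prod_{i=1}^{n}\frac{\binom{6i-2}{2i}}{2\binom{4i-1}{2i}}.
\]
\end{thm}

\begin{proof}
Let $e_{2i}=z^i$ and $e_{2i+1}=z^{i+1}g(z)$, and put
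$D_N=\det([z^j]\,e_i)_{0\le i,j<N}$. We first note that
\begin{equation}\label{e-D}
D_{2n}=U_n,\qquad D_{2n+1}=(-1)^nV_n.
\end{equation}
Indeed, list the even rows in increasing order and then the odd rows in
decreasing order. Each odd row $i$ passes $N-1-i$ later rows, which gives
the sign. The new matrix is block triangular, and its diagonal blocks are
an identity matrix and the Hankel matrix of $U_n$ or $V_n$.

By the triple angle formula, $u=\frac2{\sqrt3}\sin\theta$ satisfies
$u-u^3=x$ with $x=\frac2{\sqrt{27}}\sin3\theta$. So for
$z=x^2=\frac4{27}\sin^23\theta$ we have
$zg(z)=xu=\frac49\sin\theta\sin3\theta$ as power series in $\theta$. Hence
\begin{align*}
\cos5\theta&=\bigl(1-9zg(z)\bigr)\cos\theta,\\
\cos(k+6)\theta&=(2-27z)\cos k\theta-\cos(k-6)\theta.
\end{align*}
Let $k_0,k_1,k_2,\ldots=1,5,7,\ldots$ be the positive integers prime to
$6$. Since $k_{i+2}=k_i+6$ and $e_{i+2}=ze_i$, induction gives
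\[
\cos k_i\theta=\bigl(\gamma_ie_i+\text{a linear combination of }
e_0,\dots,e_{i-1}\bigr)\cos\theta,
\]
where $\gamma_{2i}=(-27)^i$ and $\gamma_{2i+1}=-9(-27)^i$. Moreover,
$z^j\cos\theta$ is a series in $\theta^2$ with leading term
$(4/3)^j\theta^{2j}$. These two triangular relations show that
\[
\Bigl(\frac43\Bigr)^{\binom N2}\gamma_0\cdots\gamma_{N-1}\,D_N
=\det\bigl([\theta^{2j}]\cos k_i\theta\bigr)_{0\le i,j<N}
=\det\left(\frac{(-k_i^2)^j}{(2j)!}\right)_{0\le i,j<N}.
\]
Apart from the factorials, the last determinant is Vandermonde's. Thus
$D_N\ne0$ and
\[
\frac{D_{N+1}}{D_N}=\frac{(-3)^N}{\gamma_N\,(2N)!}
\prod_{i<N}\frac{k_N-k_i}2\cdot\frac{k_N+k_i}2 .
\]
The numbers $(k_N\pm k_i)/2$ are the integers $t$ with $0<t<k_N$ and
$3\nmid k_N-2t$. For $k_{2n}=6n+1$ these are $3,6,\dots,6n$ and
$1,4,\dots,6n-2$. For $k_{2n+1}=6n+5$ they are $3,6,\dots,6n+3$ and
$2,5,\dots,6n+2$. So by \eqref{e-D},
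\[
\frac{V_n}{U_n}=\frac{3^n(2n)!}{(4n)!}\prod_{j=0}^{2n-1}(3j+1),
\qquad
\frac{U_{n+1}}{V_n}=\frac{3^n(2n+1)!}{(4n+2)!}\prod_{j=0}^{2n}(3j+2).
\]
Multiplying consecutive ratios, we obtain
\[
\frac{U_{n+1}}{U_n}=\frac{(3n+1)\,(6n)!\,(2n)!}{(4n+1)!\,(4n)!},
\qquad
\frac{V_n}{V_{n-1}}=\frac{(6n-2)!\,(2n)!}{(4n)!\,(4n-2)!},
\]
and the theorem follows from $U_0=V_0=1$.
\end{proof}

\end{document}
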